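# A short proof of the decidability and undecidability theorems for matrix-exponential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ouaknine, Pouly, Sousa-Pinto and Worrell proved that solvability of $e^{t_1A_1}\cdots e^{t_kA_k}=C$ in non-negative reals is undecidable for algebraic matrices, but decidable when the $A_j$ commute. We give short proofs of both statements. Undecidability follows from Hilbert's Tenth Problem by one matrix identity, which is Taylor's formula. Decidability needs only Baker's theorem, linear algebra and the pigeonhole principle. As a supplement we decide the case of two non-commuting matrices, which their paper left open.

## 1. Introduction

We study the equation

$$e^{t_1A_1}\cdots e^{t_kA_k}=C, \tag{1}$$

where $A_1,\dots,A_k,C$ are square matrices with complex algebraic entries. The unknown $t$ ranges over a polyhedron $\mathcal P\subseteq\mathbb R^k$, given by linear inequalities with real algebraic coefficients.

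**Theorem** (Ouaknine, Pouly, Sousa-Pinto and Worrell [1]).

**(a)** *If the $A_j$ commute pairwise, it is decidable whether (1) has a solution $t\in\mathcal P$.*

**(b)** *Without commutativity the problem is undecidable, even for integer matrices and $\mathcal P=[0,\infty)^k$.*

Part (a) includes the "Generalised" problem of [1], in which the $t_j$ are complex and the polyhedron constrains their real and imaginary parts. Indeed, $e^{(u+iv)A}=e^{uA}e^{v(iA)}$.

### Previous proofs

The theorem appeared in [1]. The journal version [2] follows the same route, through integer programming with transcendental constants for (a) and Hilbert's Tenth Problem for (b). It also proves undecidability of the associated semigroup membership problem. I know of no other proof. The discrete analogues of (a) and (b) are due to Babai et al. [3] and Bell et al. [4].

### What is new

The main contribution is a simpler proof, given in full in Sections 2 and 3.

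| Step | In [1] | Here |
|---|---|---|
| Encoding a Diophantine equation | Three auxiliary constrained problems, with a gadget and a reduction for each | One identity, (3) |
| Computing with logarithms | Baker's theorem and Masser's bound on multiplicative relations | Baker's theorem and a root-of-unity test |
| Finding integer points | Kronecker's theorem, Minkowski–Weyl decomposition, extremal rays, inscribed balls, the first-order theory of the reals | An exhaustive search, which terminates by a pigeonhole lemma |
| Linearising (1) | Simultaneous triangularisation, a uniqueness theorem for triangular logarithms, an intermediate decision problem | The series for $\log(1+x)$ |

From [1] I keep the outline of (a): split into generalised eigenspaces, take logarithms, and solve an integer program by induction on the dimension. For (b) I keep the use of rotations and homogenisation to express integrality. Other sources are credited where they are used.

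Section 4 is not needed for the theorem. It adds a result that appears to be new: (1) is decidable when $A_1,\dots,A_k$ consists of two consecutive commuting families. This is sharp, since our proof of (b) uses only three.

### Results assumed

We use standard exact computation with algebraic numbers [5] and the following two theorems, both also used in [1]. Write $\mathbb N=\{0,1,\dots\}$ and $\mathcal L=\{\ell\in\mathbb C: e^\ell\in\overline{\mathbb Q}\}$. The set $\mathcal L$ is a $\mathbb Q$-vector space.

**Baker's theorem** [6, Theorem 2.1]. *If $\ell_1,\dots,\ell_m\in\mathcal L$ are linearly independent over $\mathbb Q$, then $1,\ell_1,\dots,\ell_m$ are linearly independent over $\overline{\mathbb Q}$.*

**Davis–Putnam–Robinson–Matiyasevich theorem** [7]. *It is undecidable whether a given polynomial $P\in\mathbb Z[x_1,\dots,x_n]$ has a zero in $\mathbb N^n$.*

## 2. Undecidability

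Let $P\in\mathbb Z[x_1,\dots,x_n]$ be non-zero, of degree $\delta$. Define integer polynomials in $x_0,\dots,x_n$ by

$$Q=x_0^{\delta}\,P(x_1/x_0,\dots,x_n/x_0),\qquad F=1-(x_0-6)^2-Q^2 .$$

Then

$$P\text{ has a zero in }\mathbb N^n\iff F(t)\ge0\text{ for some }t\in(2\pi\mathbb N)^{n+1}. \tag{2}$$

Indeed, for $t\in(2\pi\mathbb N)^{n+1}$ the inequality $F(t)\ge 0$ forces $5\le t_0\le7$, so $t=2\pi(1,m)$ with $m\in\mathbb N^n$. At any point of this form, $Q(t)=(2\pi)^\delta P(m)$ is either $0$ or at least $1$ in absolute value. Since $0<(2\pi-6)^2<1$, we have $F(t)\ge0$ exactly when $P(m)=0$.

Let $W$ be the space of real polynomials in $x_0,\dots,x_n$ of degree at most $\deg F$. In the monomial basis, the partial derivatives $\partial_0,\dots,\partial_n$ are commuting integer matrices. By Taylor's formula, $S_t=\exp(\sum t_j\partial_j)$ is the shift $f(x)\mapsto f(x+t)$.

Let $R(t)$ be the block-diagonal matrix with blocks $\left(\begin{smallmatrix}0&-t_j\\ t_j&0\end{smallmatrix}\right)$ for $0\le j\le n$. Its exponential consists of rotations through the angles $t_j$, so $e^{R(t)}=I$ exactly when $t\in(2\pi\mathbb Z)^{n+1}$.

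For $s,t\in\mathbb R^{n+1}$ and $g\in W$, viewed as a column vector, define matrices on $W\oplus\mathbb R\oplus\mathbb R^{2n+2}$ by

$$X(s)=\begin{pmatrix}-\sum s_j\partial_j&0&0\\0&0&0\\0&0&0\end{pmatrix},\quad 
Y(g)=\begin{pmatrix}0&g&0\\0&0&0\\0&0&0\end{pmatrix},\quad 
Z(t)=\begin{pmatrix}\sum t_j\partial_j&0&0\\0&0&0\\0&0&R(t)\end{pmatrix}.$$

Since $e^{Y(g)}=I+Y(g)$, multiplying out gives

$$e^{X(s)}e^{Y(g)}e^{Z(t)}=\begin{pmatrix}S_{t-s}&S_{-s}\,g&0\\0&1&0\\0&0&e^{R(t)}\end{pmatrix}. \tag{3}$$

This equals the integer matrix $C=I+Y(F)$ if and only if

$$s=t,\qquad g(x)=F(x+t),\qquad t\in(2\pi\mathbb Z)^{n+1}.$$

In that case $g(0)=F(t)$. So by (2), $P$ has a zero in $\mathbb N^n$ if and only if

$$e^{X(s)}e^{Y(g)}e^{Z(t)}=C\quad\text{for some } s\ge0,\ t\ge0\text{ and } g\in W \text{ with } g(0)\ge0 .$$

This is an instance of (1) with $\mathcal P=[0,\infty)^k$. The polynomials with $g(0)\ge0$ are exactly the non-negative combinations of $1$ and the non-constant monomials taken with both signs. Each of the maps $X,Y,Z$ is linear, and its values commute with one another. Hence each of the three exponentials splits into factors $e^{\tau A}$, where $A$ is an integer matrix and each factor has its own variable $\tau\ge0$. This proves (b). ∎

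## 3. Decidability

### 3.1 The constants

An element $\ell\in\mathcal L$ is represented by the algebraic number $e^\ell$ and an approximation to $\ell$ that fixes the branch. Let $V$ be the set of complex numbers $v$ given in the form

$$2\pi i\,v=\beta_0+\beta_1\ell_1+\dots+\beta_m\ell_m,\qquad \beta_j\in\overline{\mathbb Q},\ \ \ell_j\in\mathcal L .$$

This is a $\overline{\mathbb Q}$-vector space, and it contains $\overline{\mathbb Q}$ because $2\pi i\in\mathcal L$. It is closed under complex conjugation, hence under taking real and imaginary parts. These operations are effective, and elements of $V$ can be approximated to any precision.

**Lemma 1.** *Given $v\in V$, one can decide whether $v$ is algebraic, and compute it if so. If $v$ is real, one can compute its sign.*

*Proof.* Choose a $\mathbb Q$-basis of $\mathbb Q(\beta_1,\dots,\beta_m)$, scaled so that $\beta_1,\dots,\beta_m$ have integer coordinates. Expanding in this basis and collecting terms, we may assume that $\beta_1,\dots,\beta_m$ are linearly independent over $\mathbb Q$. We claim that then

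$$v\in\overline{\mathbb Q}\iff\beta_0=0\ \text{ and }\ \ell_1,\dots,\ell_m\in2\pi i\,\mathbb Q .$$

The implication from right to left is clear. For the converse, let $2\pi i,\mu_1,\dots,\mu_r$ be a basis of the $\mathbb Q$-span of $2\pi i,\ell_1,\dots,\ell_m$. (The algorithm does not compute it.) Write $\ell_j=2\pi i\,q_j+\sum_h q_{jh}\mu_h$ with rational coefficients. Then

$$\beta_0+\Big(\sum_{j\ge1} q_j\beta_j-v\Big)2\pi i+\sum_h\Big(\sum_{j\ge1} q_{jh}\beta_j\Big)\mu_h=0 .$$

If $v$ is algebraic, Baker's theorem gives $\beta_0=0$ and $\sum_j q_{jh}\beta_j=0$ for every $h$. By independence of the $\beta_j$, every $q_{jh}$ is zero. This proves the claim.

Now $\ell_j\in2\pi i\,\mathbb Q$ if and only if $e^{\ell_j}$ is a root of unity. This is decidable from its minimal polynomial, because a root of unity of degree $D$ has order at most $2D^2$. If the order is $N$, then $N\ell_j/(2\pi i)$ is an integer, which we find by approximation. So we can recognise and compute an algebraic $v$, and find its sign exactly if it is real. A real transcendental $v$ is non-zero, so approximation reveals its sign. ∎

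The claim is a variant of the classical corollaries of Baker's theorem in [6, Chapter 2].

### 3.2 Convex sets without integer points

By Euclid's algorithm, for every non-zero $w\in\mathbb Z^d$ one can compute $M\in \mathrm{GL}_d(\mathbb Z)$ such that

$$Mw=(0,\dots,0,\gamma),\qquad\gamma\ge1. \tag{4}$$

The next lemma is a qualitative form of Khinchin's flatness theorem [8]. Projection along a lattice vector is a standard device in this subject (see [9]). As we need no bounds, the pigeonhole principle suffices to supply the vector.

**Lemma 2.** *Let $K\subseteq\mathbb R^d$ be convex with non-empty interior. Then either $K$ contains an integer point, or $x\mapsto z\cdot x$ is bounded on $K$ for some non-zero $z\in\mathbb Z^d$.*

*Proof.* We use induction on $d$. For $d=0$ the only point is an integer point. For $d\ge1$ we may assume that $K$ is unbounded, since otherwise any $z\neq 0$ works.

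Put $H=\frac13K$, so that $H+H+H=K$ by convexity. Since $H$ has an interior point, there is $\varepsilon>0$ such that every vector of length at most $\varepsilon$ is a difference of two points of $H$.

Since $H$ is unbounded, it contains infinitely many points with distinct integer parts, taken coordinatewise. Two of them, $x$ and $y$, have fractional parts within $\varepsilon$ of each other. The non-zero integer vector $w=\lfloor x\rfloor-\lfloor y\rfloor$ therefore equals $(x-y)+(x'-y')$ for some $x',y'\in H$. So the convex set $H+H$ contains both $p=y+y'$ and $p+w=x+x'$, and hence

$$(H+p)+[0,1]\,w\subseteq K. \tag{5}$$

By (4) we may change coordinates so that $w=(0,\dots,0,\gamma)$ with $\gamma\ge1$. Apply the induction hypothesis to the projection $K'$ of $H+p$ onto the first $d-1$ coordinates.

If $K'$ contains an integer point, then by (5) the set $K$ contains a closed vertical segment of length $\gamma\ge1$ over that point. This segment contains an integer point.

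Otherwise some non-zero $z'\in\mathbb Z^{d-1}$ gives a bounded linear form on $K'$. Then $z=(z',0)$ gives a bounded linear form on $H+p$, and hence on $K=3H$. ∎

### 3.3 Integer solutions of linear systems

A *system* is a finite set of inequalities $a\cdot x\le b$ or $a\cdot x<b$, where $a$ is a real algebraic vector and $b\in V\cap\mathbb R$. An equation counts as two inequalities.

A real variable can be eliminated from a system by the Fourier–Motzkin rule: keep the inequalities that do not involve it, and compare each lower bound on it with each upper bound, strictly if either is strict. The result is again a system. Eliminating all variables and applying Lemma 1, we see that *it is decidable whether a system has a real solution.*

For integer solutions we branch along a flat direction, as in Lenstra's algorithm [10].

**Lemma 3.** *It is decidable whether a system has an integer solution.*

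*Proof.* Let $K\subseteq\mathbb R^d$ be the set of real solutions. We use recursion on $d$. If $K$ is empty, answer no. If $K$ is non-empty and $d=0$, answer yes. Otherwise discard the inequalities with $a=0$, all of which are true.

It suffices to find a *slab*: a non-zero $z\in\mathbb Z^d$ and $B\in\mathbb N$ such that $|z\cdot x|\le B$ for all $x\in K\cap\mathbb Z^d$. Indeed, apply (4) to $z$ and substitute $x=M^{\mathsf T}y$. Then $z\cdot x=\gamma y_d$, so we can try each value $y_d=-B,\dots,B$ and recurse.

For each inequality of the system, test whether some point of $K$ satisfies it strictly.

*Case 1: some test fails.* Then $a\cdot x=b$ throughout $K$, with $a\neq0$. If $b$ is transcendental (Lemma 1), answer no. Otherwise expand $a$ and $b$ in a $\mathbb Q$-basis of a number field containing their entries. For integer $x$, the equation $a\cdot x=b$ splits into rational linear equations, at least one of which has a non-zero left side. Clearing its denominators gives $z\cdot x=c$, and so a slab.

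*Case 2: every test succeeds.* The average of the witnessing points satisfies all the inequalities strictly, so $K$ has non-empty interior. (If there are no inequalities, $K=\mathbb R^d$.) For $B=1,2,\dots$ and each integer vector $z\in[-B,B]^d$, do the following.

- If $z\in K$, answer yes.
- If $z\ne0$ and $K$ meets neither $\{x:z\cdot x>B\}$ nor $\{x:z\cdot x<-B\}$, stop with the slab $(z,B)$.

These are tests of real solvability, so they are effective. By Lemma 2 the search stops. ∎

### 3.4 Proof of (a)

The left side of (1) is $\exp(\sum t_jA_j)$. If $C$ is singular or fails to commute with some $A_j$, answer no.

Otherwise split the space into the generalised eigenspaces of $C$, split each of these into the generalised eigenspaces of $A_1$, and so on. This is possible because commuting matrices preserve each other's generalised eigenspaces. We obtain an algebraic basis in which all the matrices are block diagonal, and on each block

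$$A_j=\lambda_jI+N_j,\qquad C=c\,(I+U).$$

Here $c\ne0$, the matrices $N_1,\dots,N_k,U$ are nilpotent and commute, and all the data are algebraic and computable.

On such a block, (1) reads $e^{\sum\lambda_jt_j}\exp(\sum t_jN_j)=c\,(I+U)$. Since $\sum t_jN_j$ is nilpotent, comparing eigenvalues shows that this is equivalent to

$$e^{\sum\lambda_jt_j}=c\qquad\text{and}\qquad\exp\Big(\sum t_jN_j\Big)=I+U .$$

The formal power series $e^x-1$ and $\log(1+x)$ are mutually inverse, so they define mutually inverse maps on nilpotent matrices. The second equation therefore says that $\sum t_jN_j=\log(I+U)$. The matrix $\log(I+U)=U-U^2/2+\cdots$ is a finite sum, so it is algebraic.

Put $t=2\pi s$ and fix any logarithm of $c$. Then (1) holds on the block if and only if, for some integer $x$,

$$\sum_j\lambda_js_j-ix=\frac{\log c}{2\pi},\qquad\sum_js_jN_j=\frac{\log(I+U)}{2\pi}.$$

Likewise, each inequality $a\cdot t\le b$ defining $\mathcal P$ becomes $a\cdot s\le b/(2\pi)$.

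All coefficients on the left are algebraic, and all constants on the right lie in $V$. Taking real and imaginary parts, we obtain a system in the real unknowns $s_j$ and one integer unknown for each block. Eliminate the $s_j$ and apply Lemma 3. ∎

This completes the proof of the theorem.

## 4. Two supplements

### 4.1 Two commuting families

The conclusion of [1] asks about the case $k=2$ without commutativity. Its discrete analogue is decidable by [4]. The following proposition answers the question.

**Proposition.** *Solvability of (1) in $\mathcal P$ is decidable whenever, for some $r$, the matrices $A_1,\dots,A_r$ commute pairwise and so do $A_{r+1},\dots,A_k$.*

*Proof.* Let $\mathcal A$ and $\mathcal B$ be the commutative unital $\mathbb C$-algebras generated by the two families. Linear algebra gives algebraic bases of $\mathcal A$, $\mathcal B$ and $\mathcal A\cap\mathcal B$. We use the standard facts that the exponential of a matrix is a polynomial in that matrix, and that an invertible matrix has an inverse and a logarithm that are polynomials in it [11, Chapter 1].

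Write (1) as $e^Xe^Y=C$, where $X=\sum_{j\le r}t_jA_j$ and $Y=\sum_{j>r}t_jA_j$. A solution gives a pair of invertible matrices $(e^X,e^{-Y})$ in the linear space

$$\{(G,H)\in\mathcal A\times\mathcal B: G=CH\}.$$

If the polynomial $\det G\det H$ vanishes identically on this space, answer no. Otherwise find an algebraic point $(G,H)$ of the space at which it does not vanish. Then $C=GH^{-1}$, and (1) becomes

$$G^{-1}e^X=H^{-1}e^{-Y}.$$

The left side lies in $\mathcal A$ and the right side in $\mathcal B$, and both are invertible. So they are equal if and only if both equal $e^Z$ for some $Z\in\mathcal A\cap\mathcal B$, that is,

$$\exp\begin{pmatrix}X-Z&0\\0&-Y-Z\end{pmatrix}=\begin{pmatrix}G&0\\0&H\end{pmatrix}.$$

The exponent lies in the commutative algebra $\mathcal A\times\mathcal B$. It is linear, with algebraic coefficients, in $t$ and in the real and imaginary parts of the coordinates of $Z$. Part (a) now applies. ∎

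### 4.2 The semigroup problem

The semigroup problem asks whether $C$ is a product of factors $e^{\tau A_j}$ with $\tau\ge0$, in any order and with repetitions. For commuting matrices this is a case of (a). Its undecidability in general was announced in [1] and proved in [2]. For completeness we deduce it from (b), following the plan in [1] of forcing the order of the factors.

Let $E_{ab}$ denote the $3\times3$ matrix units. For each pair $p<q$, append a $3\times 3$ diagonal block in which $A_p$ is $E_{23}$, $A_q$ is $E_{12}$, the other $A_j$ are $0$, and $C$ is $T=I+E_{12}+E_{23}$. Also add six new generators, equal to $E_{12},E_{23},\pm E_{11},\pm E_{33}$ in this block and to $0$ elsewhere.

In this block every factor has non-negative entries and a positive diagonal. If $A_q$ is used for a positive time before $A_p$ is used for a positive time, the $(1,3)$ entry of the product is positive, so the product is not $T$. Hence any factorisation of the enlarged target uses the old generators in order, and yields a solution of (1).

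Conversely, a solution of (1) produces $I+t_qE_{12}+t_pE_{23}$ in this block. Multiply by $e^{E_{23}}$ on the left and $e^{E_{12}}$ on the right, and then conjugate by $\mathrm{diag}\big((t_q+1)^{-1},1,t_p+1\big)$. This uses only the new generators, leaves the other blocks unchanged, and gives $T$. Doing so for every pair $p<q$ produces the enlarged target. ∎
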